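\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Short-range fermionic spin glasses:\\ absence of a gap and emergence of the pseudogap in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove bounds on the zero temperature density of states $\rho(E)$ of the half-filled fermionic Ising spin glass with nearest-neighbour interactions. They hold uniformly in the volume on all hypercubic lattices with coordination number $z=2d\ge4$. The density at the Fermi level is strictly positive, so that fluctuations do not harden the mean-field pseudogap but fill it in. At the same time $\rho(E)\le C(|E|\ln^2|E|+z^{-1/2}\ln z)$ with a universal constant $C$. On average over energy scales above $z^{-1/2}$ the bound is linear in $|E|$, without logarithms. The upper bounds come from a self-consistent inequality for the integrated density of states, which needs neither replicas nor an assumption on the nature of the glass phase. The same results hold for the ground state local fields of the Edwards--Anderson model.
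\end{abstract}
\maketitle

We address the question of what becomes of the pseudogap of the fermionic Ising spin glass when its interactions have short range. For the infinite-range model Oppermann and Rosenow \cite{OR} found a hard gap at each finite step of replica symmetry breaking, which closes to a pseudogap in the full Parisi solution. They left the exponent of this pseudogap undetermined. Assuming that their relation between gap width and nonequilibrium susceptibility carries over to short-range models, they also suggested that fluctuations would harden the gap. We show that on hypercubic lattices there is no gap in any dimension $d\ge2$. We also show that the density of states (DoS) is nevertheless depleted at low energy as $d$ grows, with an exponent of at least one, down to energies of order $d^{-1/2}$ up to logarithms.

The infinite-range problem is by now well understood. P\'erez Castillo and Sherrington \cite{PCS} identified the fermionic DoS with a classical distribution of local fields. For the Sherrington--Kirkpatrick (SK) model this distribution is linear at small fields, according to stability arguments \cite{TAP,PP} and to solutions of the Parisi equations \cite{SD,Pankov,OSS}. Infinite and, more recently, full replica symmetry breaking have been proved \cite{ACZ,Lopatto,Chen}, and the free energy of the short-range model in large dimension has been related to that of the SK model \cite{EAd}.

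For the local fields of short-range models the closest work is the numerical study by Boettcher, Katzgraber and Sherrington \cite{BKS}. In $d=2,3,4$ they observed a small positive density at zero field followed by a linear rise, and they proposed that the value at zero scales as $d^{-1/2}$ in all dimensions. We know of no earlier proof that this value is positive, or that it tends to zero with growing $d$. The usual stability argument does not transfer directly to a lattice. It excludes soft spins that interact with each other, whereas on a lattice soft spins might avoid being neighbours.

In this Letter we overcome this difficulty by counting the nearly stable configurations of the neighbours of one site. Their mean number is a log-concave function of the stability thresholds, and one tangent plane of its logarithm controls two competing effects. Many low-lying rearrangements of the neighbours make it unlikely that the central spin is soft. Many soft neighbours, in turn, force such rearrangements to exist. Combining the two gives a rigorous relative of the self-consistent equation of Efros \cite{Efros} for the Coulomb gap. The gauge transformation that we use is standard, and log-concavity of Gaussian disorder conditioned on spin variables has recently been exploited in the study of free energies \cite{BM,conc}.

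We consider the Hamiltonian of Ref.~\cite{OR} at zero field and zero chemical potential, restricted to nearest-neighbour bonds,
\begin{equation}
{\cal H}=-\sum_{\langle ij\rangle}J_{ij}\hat\sigma_i\hat\sigma_j,\qquad
\hat\sigma_i=\hat n_{i\uparrow}-\hat n_{i\downarrow}.
\label{H}
\end{equation}
The lattice is the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $d\ge2$, $L\ge4$, $N=L^d$ sites and $z=2d$. The $J_{ij}$ are independent centred Gaussians of variance $1/z$, and $[\,\cdot\,]_{av}$ denotes their average. Almost surely, two Ising configurations have different energies unless they are related by a global flip. Since the energy is affine in each $\sigma_i\in\{0,\pm1\}$, the ground states are then one pair $\pm\sigma$ with all sites singly occupied. Adding or removing a fermion at site $i$ sets $\sigma_i$ to zero and costs
\begin{equation}
\lambda_i=\sigma_i\sum_jJ_{ij}\sigma_j\ge0 .
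\end{equation}
With $o$ the origin, the averaged $T=0$ DoS per spin direction \cite{PCS} and its integral are
\begin{equation}
\rho(E)=\tfrac12\,[\delta(|E|-\lambda_o)]_{av},\qquad
F(x)=\int_{-x}^x\rho(E)\,dE={\rm Prob}(\lambda_o\le x).
\end{equation}

Our results are the following. Throughout, $C$ and $c$ denote positive constants that depend on neither $d$ nor $L$ and may change from line to line. The function $e^{E^2/2}\rho(E)$ is continuous, nondecreasing and log-concave in $|E|$, and
\begin{equation}
\rho(E)\ \ge\ \frac{1}{\sqrt{2\pi}}\,e^{-E^2/2-32(1+\sqrt z)}\qquad\text{for all }E .
\label{R1}
\end{equation}
The integrated DoS satisfies the self-consistent inequality
\begin{equation}
F(x)\ \le\ C\exp\Big(-c\int_x^1\frac{\sqrt{F(y)}}{y^2}\,dy\Big),\qquad z^{-1/2}\le x\le1 .
\label{R2}
\end{equation}
The DoS itself obeys
\begin{align}
\rho(E)&\le C\Big(|E|\ln^2|E|+\frac{\ln z}{\sqrt z}\Big), && |E|\le\tfrac12,
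\label{R3}\\
\int_x^{1/2}\sqrt{\frac{\rho(E)}{E}}\;\frac{dE}{E}&\le C\ln\frac1x, && z^{-1/2}\le x\le\tfrac12 .
\label{R4}
\end{align}
A strictly linear pseudogap would saturate (\ref{R4}). Being uniform in $L$, the bounds also hold for every limit of the DoS as $L\to\infty$.

The proofs use two general theorems. The first, due to Pr\'ekopa \cite{Prekopa}, states that integrating a log-concave function over some of its variables leaves a log-concave function of the others. The second is Gaussian concentration \cite{BLM}: if $f$ is an $\ell$-Lipschitz function of independent standard Gaussians, with mean $\bar f$, then the mean of $e^{-f}$ is at most $e^{-\bar f+\ell^2/2}$. For a vector $v$ and a set $B$ of indices we write $v(B)=\sum_{b\in B}v_b$.

We first fix the gauge. Take any connected graph with $n$ sites, let $\gamma$ be the Gaussian law of its couplings, and put $\tilde J_{ij}=J_{ij}\sigma_i\sigma_j$. Flipping a set $X$ of spins costs $2\tilde J(\partial X)$, where $\partial X$ consists of the bonds with exactly one end in $X$. Hence $\sigma$ is a ground state if and only if $\tilde J$ lies in the convex cone
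\begin{equation}
{\cal C}=\{\tilde J:\ \tilde J(\partial X)\ge0\ \text{for all }X\}.
\end{equation}
For each fixed $\sigma$ the map $J\mapsto\tilde J$ preserves $\gamma$. The law of $\tilde J$ in the ground state is therefore $2^{n-1}\gamma$ restricted to ${\cal C}$, and we denote averages over it by $\langle\cdot\rangle$. Shifting the cone by a vector $v$ gives
\begin{equation}
2^{n-1}\gamma({\cal C}+v)=e^{-z|v|^2/2}\,\langle e^{-z\,v\cdot\tilde J}\rangle .
\label{shift}
\end{equation}
The left side is log-concave in $v$ by Pr\'ekopa's theorem, so its logarithm lies below the tangent at $v=0$. Jensen's inequality on the right side gives a bound in the other direction. Thus
\begin{equation}
e^{-z\,v\cdot\langle\tilde J\rangle-z|v|^2/2}\ \le\ 2^{n-1}\gamma({\cal C}+v)\ \le\ e^{-z\,v\cdot\langle\tilde J\rangle}.
\label{two}
\end{equation}
On $\Lambda$ the sum of all $\tilde J_{ij}$ in the ground state is the maximum of $2^N$ centred Gaussians of variance $N/2$, whose mean is at most $N\sqrt{\ln2}$. All $Nz/2$ bonds are equivalent, so that
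\begin{equation}
\langle\tilde J_{ij}\rangle\le 2\sqrt{\ln 2}\,/z .
\label{bond}
\end{equation}

Next we remove the site $o$. The remaining lattice $\Lambda'$ is connected, and its measure, cone and average carry a prime. Let $U$ be the set of the $z$ neighbours of $o$. Since $L\ge4$, no two of them are adjacent. For $\tau\in\{\pm1\}^U$ let ${\cal E}(\tau)={\cal E}(-\tau)$ be the lowest energy of an Ising configuration on $\Lambda'$ that equals $\tau$ on $U$. Let $\tau^S$ be $\tau$ flipped on $S\subset U$, and let ${\cal S}$ be the family of all $S\subset U$ with $1\le|S|\le z/2$. Given real thresholds $h=(h_S)_{S\in{\cal S}}$, we call $\tau$ \emph{$h$-stable} if
\begin{equation}
\Delta_S(\tau):=\tfrac12\big({\cal E}(\tau^S)-{\cal E}(\tau)\big)\ \ge\ h_S\qquad\text{for all }S\in{\cal S}.
\end{equation}
We write $2{\cal N}(h)$ for the mean number of $h$-stable $\tau$.

Almost surely each $\tau$ has a unique optimal extension to $\Lambda'$. A configuration is such an extension if and only if $\tilde J(\partial X)\ge0$ for all $X\subset\Lambda'$ disjoint from $U$. In that case $\Delta_S$ is the minimum of $\tilde J(\partial X)$ over all $X$ with $X\cap U=S$. Summing over the $2^{N-1}$ configurations gives
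\begin{equation}
{\cal N}(h)=2^{N-2}\gamma'\big({\cal C}'(h)\big),
\label{N}
\end{equation}
where ${\cal C}'(h)$ is defined by $\tilde J(\partial X)\ge0$ for $X\cap U=\emptyset$ and $\tilde J(\partial X)\ge h_{X\cap U}$ for $X\cap U\in{\cal S}$. A set and its complement have the same boundary, so ${\cal C}'(0)={\cal C}'$ and ${\cal N}(0)=1$. Moreover ${\cal N}(h)>0$ for every $h$, because sufficiently large couplings satisfy all constraints.

The constraints are jointly linear in $(\tilde J,h)$. By Pr\'ekopa's theorem $\ln{\cal N}$ is a finite concave function, and it is nonincreasing in each $h_S$. It therefore has a supporting plane at $h=0$. That is, there are numbers $p_S\ge0$ with
\begin{equation}
{\cal N}(h)\ \le\ \exp\Big(-\sum_{S\in{\cal S}}p_Sh_S\Big)\qquad\text{for all }h .
\label{tangent}
\end{equation}
One may think of $p_S$ as the density, at zero energy, of rearrangements that flip $S$. We average the $p_S$ over the lattice symmetries that fix $o$, which preserves (\ref{tangent}). Then $w=\sum_{S\ni j}p_S$ is the same for all $j\in U$, and
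\begin{equation}
\sum_Sp_S\,k(S)=w\,k(U)\qquad\text{for all }k\in\mathbb R^U .
\label{w}
\end{equation}

To restore the site $o$, associate with each $\tau$ the vector $k_j=J_{oj}\tau_j$. For fixed $\tau$ it has independent Gaussian entries of variance $1/z$ and is independent of the couplings on $\Lambda'$. We denote its average by $[\,\cdot\,]_k$. By gauge invariance every $\tau$ is $h$-stable with the same probability. For thresholds $h(k)$ and weights $f(k)\ge0$ this gives
\begin{equation}
\Big[\sum_\tau f(k)\,{\bf 1}\{\tau\text{ is }h(k)\text{-stable}\}\Big]_{av}=2\,\big[f(k)\,{\cal N}(h(k))\big]_k .
\label{count}
\end{equation}
The lowest energy of the full system with given $\tau$ is $\Phi(\tau)={\cal E}(\tau)-|k(U)|$. It is even in $\tau$, and
\begin{equation}
\tfrac12\big(\Phi(\tau^S)-\Phi(\tau)\big)=\Delta_S(\tau)-g_S(k),\qquad
g_S(k)=\tfrac12\big(|k(U)-2k(S)|-|k(U)|\big).
\label{g}
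\end{equation}
Thus exactly two $\tau$ are $g(k)$-stable, namely the restrictions of the two ground states, and for them $\lambda_o=|k(U)|$. Write $k_j=\xi_j+k(U)/z$. The standard Gaussian $k(U)$ is independent of $\xi$, and $\xi(U)=0$. Using $g(-k)=g(k)$ in (\ref{count}), we obtain for $E\ge0$ the exact expression
\begin{equation}
\rho(E)=\frac{e^{-E^2/2}}{\sqrt{2\pi}}\,[{\cal N}(g)]_\xi,\qquad
g_S=\max\Big\{-\xi(S)-\frac{|S|}{z}E,\ \ \xi(S)-\frac{z-|S|}{z}E\Big\}.
\label{exact}
\end{equation}
Each $g_S$ is convex in $(\xi,E)$ and decreasing in $E$. Hence ${\cal N}(g)$ is log-concave in $(\xi,E)$, nondecreasing in $E$, continuous and bounded. A further use of Pr\'ekopa's theorem proves the stated properties of $e^{E^2/2}\rho(E)$. From the monotonicity we record
\begin{equation}
\rho(E)\le e^{1/2}\,\frac{F(2y)}{2y}\qquad\text{for }|E|\le y\le\tfrac12,\quad y>0 .
\label{dens}
\end{equation}

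The absence of a gap is due to the plaquettes around $o$. Regard the sites of $U$ as unit vectors. Any $j,l\in U$ with $l\ne\pm j$ are joined in $\Lambda'$ by the path $j\to j+l\to l$. Paths for different pairs share no bond. Together they form a set ${\cal D}$ of $z(z-2)$ bonds, which by symmetry have a common mean $\kappa=\langle\tilde J_{ij}\rangle'$.

To bound $\kappa$, note that ${\cal C}'\times[0,\infty)^U\subset{\cal C}$, where the second factor refers to the bonds at $o$. Therefore $\langle f\rangle'\le2^{z-1}\langle f\rangle$ for every function $f\ge0$ of the couplings on $\Lambda'$. We take $f=e^{\tilde J({\cal D})}$ and use (\ref{shift}) and the upper bound in (\ref{two}) on $\Lambda$, with $v=-1/z$ on ${\cal D}$ and $v=0$ elsewhere. With Jensen's inequality and (\ref{bond}) this yields
\begin{equation}
z(z-2)\kappa\le\ln\langle e^{\tilde J({\cal D})}\rangle'\le(z-1)\ln2+(z-2)\big(2\sqrt{\ln2}+\tfrac12\big).
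\end{equation}
Since $z\ge4$, it follows that $\kappa\le4/z$.

Now let $b_j\ge0$ be given for $j\in U$. Put $v=4(b_j+b_l)/z$ on both bonds of the path from $j$ to $l$, and $v=0$ outside ${\cal D}$. Suppose that $X\cap U=S\in{\cal S}$. For each $j\in S$ there are at least $z/2-1\ge z/4$ sites $l\in U\setminus S$ other than $-j$, and each of the corresponding paths meets $\partial X$. Hence $v(\partial X)\ge b(S)$. Consequently ${\cal C}'+v\subset{\cal C}'(h)$ whenever $h_S\le b(S)$ for all $S$. We have $v({\cal D})\le8b(U)$ and $z|v|^2\le64|b|^2$. The lower bound in (\ref{two}), applied on $\Lambda'$, then gives
\begin{equation}
{\cal N}(h)\ \ge\ \exp\Big(-32\sum_{j\in U}(b_j+b_j^2)\Big)\qquad\text{if }h_S\le b(S)\text{ for all }S\in{\cal S}.
\label{lower}
\end{equation}
In (\ref{exact}) we have $g_S\le|\xi(S)|$, so we may take $b_j=|\xi_j|$. As $\xi_j$ has variance at most $1/z$, Jensen's inequality proves (\ref{R1}). Taking instead $b_j=\epsilon$ and $h_S=\epsilon|S|$, comparing with (\ref{tangent}) and letting $\epsilon\to0$, we find the bound
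\begin{equation}
w\le32 .
\label{sum}
\end{equation}

We turn to the upper bounds. Put $s_S=\sqrt{|S|/z}$, which is the standard deviation of $k(S)$. For $0<x\le1$ and $r>0$ define
\begin{equation}
\theta(u)=\min\Big(\frac{u^2}{x},|u|\Big),\qquad
Q(x)=\sum_Sp_S\,\theta(s_S),\qquad
q(r)=\sum_Sp_S\min\Big(\frac{s_S^2}{r^2},1\Big).
\end{equation}
Our first estimate says that low-lying rearrangements suppress a soft central spin:
\begin{equation}
F(x)\ \le\ e^{144-Q(x)/13}.
\label{first}
\end{equation}
To prove it we round off the cusp in $\Phi$, so that small rearrangements are felt as well as large ones. Let $\Theta(a)=a^2/4x$ for $|a|\le2x$ and $\Theta(a)=|a|-x$ otherwise. Let $\tau^*$ minimize ${\cal E}(\tau)-\Theta(k(U))$, and let $a$ be its value of $k(U)$. Compare $\tau^*$ with the true ground state, once in this functional and once in $\Phi$. The two inequalities combine to
\begin{equation}
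|a|-\Theta(a)\le\lambda_o-\Theta(\lambda_o).
\end{equation}
The left side is nondecreasing in $|a|$, strictly so below $2x$. Therefore $\lambda_o\le x$ implies $|a|\le x$.

For such $a$ the convex function $\Theta$ has curvature $1/2x$ on $[a-x,a+x]$. Hence
\begin{equation}
\Theta(a+u)-\Theta(a)\ge\frac{au}{2x}+\frac14\theta(u)\qquad\text{for all }u .
\end{equation}
Minimality of $\tau^*$ gives $2\Delta_S(\tau^*)\ge\Theta(a-2k(S))-\Theta(a)$, and $\theta(2u)\ge2\theta(u)$. On the event $\lambda_o\le x$ both $\tau^*$ and $-\tau^*$ thus have $|k(U)|\le x$ and are $h(k)$-stable with
\begin{equation}
h_S(k)=-\frac{k(U)\,k(S)}{2x}+\frac14\,\theta(k(S)).
\end{equation}
By (\ref{w}), the first term contributes $w\,k(U)^2/2x\le w/2$ to the exponent in (\ref{tangent}). So (\ref{count}) yields
\begin{equation}
F(x)\le e^{w/2}\,[e^{-f(k)}]_k,\qquad f(k)=\tfrac14\sum_Sp_S\,\theta(k(S)).
\end{equation}
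The function $\theta$ is 2-Lipschitz, whence $|\partial f/\partial k_j|\le w/2$. As a function of the $z$ standard Gaussians $\sqrt z\,k_j$, $f$ is therefore $(w/2)$-Lipschitz. Also $|k(S)|\ge s_S$ with probability greater than $4/13$, so $[f]_k\ge Q(x)/13$. Gaussian concentration gives $F(x)\le\exp(w/2+w^2/8-Q(x)/13)$, and (\ref{sum}) completes the proof of (\ref{first}).

Our second estimate says that soft neighbours require low-lying rearrangements. There is a universal constant $C_0$ such that, for all $y,r>0$,
\begin{equation}
64\,y\,q(r)\le1\quad\Longrightarrow\quad F(y)\le r^2+\frac{C_0}{z}.
\label{second}
\end{equation}
Let $n_y$ be the number of $j\in U$ with $\lambda_j\le y$, so that $[n_y]_{av}=zF(y)$. Suppose that $n_y\ge m$ for an integer $m\ge1$. Choose a set $A$ of $m$ such sites, and let $\tau$ be the restriction of a ground state to $U$. No two sites of $A$ are adjacent, so flipping any $B\subset A$ costs $2\sum_{j\in B}\lambda_j$. Hence
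\begin{equation}
\Phi(\tau^B)\le\min\Phi+2ym .
\label{cheap}
\end{equation}

We convert these $2^m$ low-lying configurations into nearly stable ones by a penalized minimization, as in Ekeland's variational principle \cite{Ekeland}. For two configurations on $U$ at Hamming distance $n$, let $D=\min(n,z-n,m)$. This function obeys the triangle inequality. Let $\eta_B$ minimize
\begin{equation}
\Phi(\eta)+8y\,D(\eta,\tau^B).
\end{equation}
Comparison with $\eta=\tau^B$, together with (\ref{cheap}), gives $D(\eta_B,\tau^B)\le m/4$. After a global flip if necessary, $\eta_B$ thus differs from $\tau^B$ at no more than $m/4$ sites. A given $\eta$ can then equal $\eta_B$ for at most
\begin{equation}
\sum_{n\le m/4}\binom mn\le\big(4\cdot3^{-3/4}\big)^m
\end{equation}
sets $B$. It follows that there are at least $(3^{3/4}/2)^m\ge e^{m/8}$ distinct $\eta_B$.

Comparison with $\eta=\eta_B^S$ and the triangle inequality give $\Phi(\eta_B^S)-\Phi(\eta_B)\ge-8y\min(|S|,m)$. Now use (\ref{g}) and $g_S(k)\ge-{\rm sgn}(k(U))\,k(S)$. They show that every $\eta_B$ is $h(k)$-stable with
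\begin{equation}
h_S(k)=-{\rm sgn}(k(U))\,k(S)-4y\min(|S|,m).
\end{equation}
For these thresholds the exponent in (\ref{tangent}) equals $w|k(U)|+4ym\,q(\sqrt{m/z})$, and $[e^{w|k(U)|}]_k\le2e^{w^2/2}$. Equation (\ref{count}) and Markov's inequality therefore give
\begin{equation}
{\rm Prob}(n_y\ge m)\le4e^{w^2/2}\exp\Big(4ym\,q\big(\sqrt{m/z}\big)-\frac m8\Big).
\end{equation}
The function $q$ is nonincreasing. If $64\,y\,q(r)\le1$, the last exponent is thus at most $-m/16$ for all $m\ge zr^2$. Summing over $m\ge1$ yields $[n_y]_{av}\le zr^2+64e^{w^2/2}$, which by (\ref{sum}) is (\ref{second}).

It remains to eliminate the unknown weights $p_S$ between (\ref{first}) and (\ref{second}). Term by term one checks that
\begin{equation}
q(r)\le\frac{Q(x)}r\quad(r\ge x),\qquad\int_x^\infty q(r)\,dr\le2Q(x).
\label{qQ}
\end{equation}
Put $G(y)=\max(F(y)-C_0/z,0)^{1/2}$. By (\ref{second}), $G(y)>r$ implies $1/y<64q(r)$. We split the $r$-integral below at $r=x$ and find
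\begin{equation}
\int_x^1\frac{G(y)}{y^2}\,dy=\int_0^\infty\!dr\int_x^1{\bf 1}\{G(y)>r\}\frac{dy}{y^2}
\le1+64\int_x^\infty q(r)\,dr\le1+128\,Q(x).
\end{equation}
Since $\sqrt F\le G+\sqrt{C_0/z}$, we obtain for $z^{-1/2}\le x\le1$
\begin{equation}
I(x):=\int_x^1\frac{\sqrt{F(y)}}{y^2}\,dy\le1+\sqrt{C_0}+128\,Q(x).
\end{equation}
Inserting this in (\ref{first}) proves the self-consistent inequality (\ref{R2}).

That inequality can be integrated. With the constant $c$ of (\ref{R2}) it states that
\begin{equation}
-\frac{d}{dx}\,e^{cI(x)/2}=\frac c2\,\frac{\sqrt{F(x)}}{x^2}\,e^{cI(x)/2}\le\frac C{x^2}.
\end{equation}
As $I(1)=0$, it follows that $I(x)\le C\ln(1/x)$ for $z^{-1/2}\le x\le1/2$. Equation (\ref{dens}) with $y=E$ bounds the left side of (\ref{R4}) by $CI(2x)\le CI(x)$, and (\ref{R4}) is proved.

For the pointwise bound let $0<y\le1$ and $x=\max(y,z^{-1/2})$. If $F(x)\le x^2$, then $F(y)\le y^2+1/z$. Otherwise (\ref{first}) gives $Q(x)\le C\ln(e/y)$. By (\ref{qQ}) we may then apply (\ref{second}) with $r=\max(x,64yQ(x))$. In both cases
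\begin{equation}
F(y)\le C\Big(y^2\ln^2\frac ey+\frac1z\Big),\qquad0<y\le1 .
\end{equation}
We insert this in (\ref{dens}) with $y=\max\big(|E|,1/(\sqrt z\ln z)\big)$, which is at most $1/2$. The result is (\ref{R3}), and all the statements are now established.

The bounds carry over to the dynamics. At $T=0$ the averaged local Green's function at imaginary time $t>0$ is ${\cal G}(t)=-\int_0^\infty\rho(E)e^{-Et}dE$. Equations (\ref{R1}) and (\ref{R3}) give, for $t\ge2$,
\begin{equation}
\frac{c\,e^{-32\sqrt z}}{t}\ \le\ |{\cal G}(t)|\ \le\ C\Big(\frac{\ln^2t}{t^2}+\frac{\ln z}{\sqrt z\;t}\Big).
\end{equation}
In every finite dimension $d\ge2$ the ultimate decay is therefore proportional to $1/t$. In high dimensions it is preceded, up to times of order $\sqrt z$, by a decay at least as fast as the $1/t^2$ law of a linear pseudogap, apart from logarithms. The Ward identity of Ref.~\cite{OR} equates the low-frequency residue of the charge vertex with $2\pi i\rho$. This residue is thus nonzero at the Fermi level and is $O(z^{-1/2}\ln z)$.

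We note what has not been shown. The lower bound (\ref{R1}) is much smaller than the value $\rho(0)\sim z^{-1/2}$ proposed in Ref.~\cite{BKS}, so that we have proved that law only as an upper bound and only up to one logarithm. Likewise we have no lower bound linear in $|E|$ uniformly in $d$. The constants are large, and the upper bounds describe the behaviour in high dimensions rather than numerical values in $d=3$. The restriction $d\ge2$ is necessary, since the infinite chain has $\rho(0)=0$ \cite{BKS}. Doping, a uniform field and hopping are not covered, because they spoil the representation (\ref{N}) by a single convex set.

In summary, we have proved for the half-filled nearest-neighbour fermionic Ising spin glass at $T=0$ that i) there is no gap in any dimension $d\ge2$, ii) the DoS at the Fermi level vanishes at least as fast as $d^{-1/2}\ln d$, and iii) above this floor the DoS obeys a pseudogap bound with exponent one, with a logarithmic correction at individual energies and none on average over scales. All three statements hold whether or not replica symmetry is broken in finite dimensions.

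\end{document}
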